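\documentclass[aip,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stable temporal localized states in semiconductor micro-resonators with time-delayed feedback and arbitrarily slow carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an injected Gires--Tournois micro-cavity that contains a semiconductor quantum well and is coupled to a long external cavity. Temporal localized states of this system have been found numerically for fast carriers, and were seen to disappear when the carriers become slow. We prove that the time-delayed model supports any prescribed number of coexisting stable bright localized states for arbitrarily long carrier lifetimes. This holds for a good and sufficiently long cavity, strong absorption, and injection far enough inside the band. The speed, shape and widths of the pulses are obtained asymptotically in closed form, up to one constant. Finally, we derive a master equation that retains the full saturation of the quantum well, and prove that each of its spectrally stable periodic waves yields a stable solution of the time-delayed model.
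\end{abstract}

\maketitle

\textbf{Pulses in passive optical resonators are usually held together by chromatic dispersion. In a semiconductor this suggests that the carriers must be fast enough to follow the pulse. We show analytically that slow carriers allow a different kind of pulse. Its rear edge is set by the recovery of the absorber and its front edge is a bleaching shock. The two edges are locked by the beat between the injected light and the nearest cavity mode. The existence, stability and multistability of these pulses are proved for the first-principles delay model.}

\section{Introduction}

A pulse that circulates indefinitely in a driven resonator emits an optical frequency comb. The best known examples are the cavity solitons of Kerr fiber loops and microrings~\cite{Leo,Herr}. Another source of such temporal localized states (TLSs) is a Gires--Tournois micro-cavity facing a distant mirror, which is described by a delay algebraic equation (DAE)~\cite{Schelte,Seidel22}. There, TLSs consist of domain walls that lock through their oscillatory tails~\cite{Coullet,Parra}, and the tails are produced by dispersion.

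Recently, Koch \emph{et al.}~\cite{Koch} replaced the Kerr medium by a quantum well and found multistable bright and dark TLSs by path-continuation. Both families vanished when the carrier recovery was slowed down, which led these authors to recommend a picosecond absorber. They also derived a normal form for small carrier densities. It agrees qualitatively with the DAE, but loses bistability at the same parameter values unless three of them are readjusted. Subsequent studies of the Kerr device addressed square-waves~\cite{Stoehr}, solitons beyond the mean-field limit~\cite{Seidel24}, thermal effects~\cite{Thermal} and phase modulation~\cite{Hunk}, by numerical and formal methods. A delayed Raman response is also known to induce traveling localized states in dispersive cavities~\cite{Clerc}. We know of no existence or stability proof for TLSs of the quantum-well model, nor of any prediction that they occur there for slow carriers.

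In this paper we prove that they do. At a fixed mirror reflectivity, arbitrarily many stable bright TLSs coexist for \emph{all} sufficiently small recovery rates, provided that the round-trip is long compared with the carrier lifetime. Dispersion plays no role in their formation. We then give a saturable master equation that needs no readjustment of parameters, together with a theorem that carries its stable waves over to the DAE.

\section{Model equations}

We use the model of Ref.~\onlinecite{Koch} with a perfect bottom mirror,
\begin{align}
\dot E&=[if\chi(D)-1-i\delta]E+2Y,\label{E}\\
\dot D&=\gamma\,[-D+\im\chi(D)\,|E|^2],\label{D}\\
Y&=\eta e^{i\varphi}[E(t-\tau)-Y(t-\tau)]+Y_0\sqrt{1-\eta^2}.\label{Y}
\end{align}
The fields in the micro-cavity and in the external cavity are $E$ and $Y$, and $D$ is the carrier density. Time is measured in photon lifetimes. The parameter $\gamma$ is the carrier recovery rate, $f$ the strength of the nonlinearity, $\delta$ the micro-cavity detuning and $Y_0$ the injection. The feedback has delay $\tau$, reflectivity $\eta$ and phase $\varphi$. The susceptibility is~\cite{Balle}
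\begin{equation}
\pi\chi(D)=\ln(u+i-b)-2\ln(u+i-D)+\ln(u+i)-\ln b,
\end{equation}
where $u\in(0,b)$ is the injection frequency measured from the band-gap and $b$ is the width of the band.

The well is transparent at $D_t=u-\alpha>0$, where
\begin{equation}
\alpha=\tan\tfrac12[\arctan u-\arctan(b-u)]
\end{equation}
is, up to sign, the linewidth enhancement factor at transparency. If $u$ lies at a distance of at least $u_0$ from both band edges, then $|\alpha|\le1/(2u_0)$. We set $n=D_t-D$ and $\chi_t=\chi(D_t)\in\mathbb R$, and we write $\chi=\chi_t+iW(n)$. The absorption is $G=\re W$, and
\begin{equation}
W(0)=0,\qquad W'(n)=\frac2\pi\,\frac{1+i(\alpha+n)}{1+(\alpha+n)^2},\qquad G_1:=G'(0).
\end{equation}
Finally, the parameters are measured against the mirror loss $\ep=1-\eta$:
\begin{equation}
C=\frac{2f}{\ep},\qquad F=\frac{2Y_0\sqrt{1-\eta^2}}{\ep},\qquad \Delta=\frac{2\delta-\varphi-2f\chi_t}{\ep}.\label{par}
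\end{equation}
Here $C$ is a cooperativity, $F$ is the drive, and $\Delta$ is the detuning of the bleached compound cavity.

\section{Localized states of the DAE system}

An empty cavity responds to the switch-on of the drive with the ringing $E=Fa_*(s)$, where $s$ is the elapsed time in cavity lifetimes. We write
\begin{equation}
a_*(s)=\frac{1-e^{-(1+i\Delta)s}}{1+i\Delta},\qquad \ell(s)=\big|1-e^{-(1+i\Delta)s}\big|^2 .
\end{equation}
Stability below refers to the neutral equation for $(E,D)$ obtained by eliminating $Y$, with the supremum norm on histories.

\begin{theorem}\label{T1}
There are $\alpha_0>0$ and numbers $k_*(\alpha)\in(\frac12,4)$, $|\alpha|\le\alpha_0$, with the following property. Fix $u,b$ with $|\alpha|\le\alpha_0$, and fix $\Delta\ne0$ and $R>0$. Let $L_1,\dots,L_M>0$ be distinct solutions of
\begin{equation}
\ell(L)=R,\qquad \ell'(L)<0,\label{width}
\end{equation}
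and choose the drive according to
\begin{equation}
R=(F_M/F)^6,\qquad F_M^6=2(1+\Delta^2)\,G_1D_t^4C^4/k_* .\label{FM}
\end{equation}
For every large $C$ and every $P\ge P_0(C)$ there is $\ep_0>0$ such that, whenever
\[
0<\ep\le\ep_0,\qquad 0<\gamma^3\le\ep_0\ep,\qquad |\delta|^3\le\ep_0\ep,\qquad \tau=P/\gamma ,
\]
Eqs.~\eqref{E}--\eqref{Y} have $M$ distinct orbitally asymptotically stable periodic solutions. The $j$th has period $\tau+2+\ep v_j/\gamma$ and carries one bright pulse on the lower continuous wave (CW) background. In the successive limits $\ep_0\to0$, $P\to\infty$, $C\to\infty$ one has
\[
v_j/v\to1,\qquad v=2(1+\Delta^2)\,CD_t/(RF^2).
\]
With $s=\gamma(t_0-t)/v$ for a suitable $t_0$, the field $E/F$ tends to $a_*(s)$ for $0<s<L_j$, and to zero for $s<0$ and $s>L_j$.
\end{theorem}

At $R=1$, Eq.~\eqref{width} reduces to $2\cos\Delta L=e^{-L}$ and has infinitely many admissible roots, close to $|\Delta|L=3\pi/2+2\pi j$. Hence $M$ is arbitrary. The intervals of $R$ that belong to successive roots shrink geometrically onto $R=1$. This is the pattern of collapsed snaking, with a Maxwell point $F_M\propto C^{2/3}$. There is no lower bound on $\gamma$ at fixed $\eta$. The pulse lasts for a time $vL_j/\gamma$, a fraction of order $C^{-1/3}$ of the carrier lifetime.

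The mechanism can be read from the three parts of the pulse.

\emph{Rear edge.} The absorber needs time to recover, and the injected field builds up in the window left open behind the pulse. After rescaling, the field $A$ and the absorption $N$ obey
\begin{equation}
kA'=1-(1+i\alpha)NA,\qquad N'=N|A|^2-1.\label{L}
\end{equation}
An orbit connecting the absorbing state ($N\to\infty$) to the bleached state ($|A|\to\infty$) exists at $k=k_*$. The rear edge therefore drifts with speed $k_*F^4/(G_1D_t^3C^3)$.

\emph{Plateau.} The well is transparent inside the pulse. Light that was created a time $s$ ago has the amplitude $Fa_*(s)$.

\emph{Front edge.} The pulse has to bleach a recovered absorber on every round-trip. The balance of photons and carriers, as in the theory of Frantz and Nodvik~\cite{FN}, erodes the front edge with speed $2CD_t/|Fa_*(L)|^2$.

Equating the two speeds gives $\ell(L)=(F_M/F)^6$. If $\ell'(L)<0$, a longer pulse has a dimmer front edge and is eroded faster, so its width is restored. The proof shows that no other perturbation can grow.

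\section{Saturable master equation}

Let $\sigma=\gamma t$ be the time within a round-trip, and let $\theta$ be $\ep$ times the number of round-trips. We keep $E$ and $D$ of order one and do not expand $\chi$. The resulting master equation is
\begin{align}
\partial_\theta E&=F-[1+i\Delta+CW(n)]E-\tfrac23(\hat\gamma\partial_\sigma+i\hat\delta)^3E,\label{M1}\\
\partial_\sigma n&=D_t-n-G(n)|E|^2,\label{M2}
\end{align}
with $\hat\gamma=\gamma\ep^{-1/3}$ and $\hat\delta=\delta\ep^{-1/3}$. The last term of Eq.~\eqref{M1} contains the second and third order dispersion of Ref.~\onlinecite{Koch} for small $\delta$.

The CW states give a first comparison. For $\varphi=0$ and $Z=i\delta-if\chi$, the DAE yields $\ep F=[\ep+(2-\ep)Z]E$. Equation~\eqref{M1} yields $\ep F=[\ep+2Z-\frac{2i}{3}\delta^3]E$, with the same relation between $D$ and $|E|^2$. Since $\re Z\ge0$, the two brackets differ by at most $[\ep/2+2|\delta|^3/(3\ep)]\,|\ep+2Z|$. For the values $\eta=0.99$ and $\delta=0.015$ of Ref.~\onlinecite{Koch}, the drive is thus reproduced to within $0.6\%$ along the whole CW curve, without fitting.

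Consider now a nonconstant $P$-periodic wave $(E,n)(\sigma-v\theta)$ with $v\ne0$. We call it \emph{spectrally stable} if, under $P$-periodic perturbations, its only eigenvalue with $\re\lambda\ge0$ is the translation eigenvalue $\lambda=0$, and this eigenvalue is algebraically simple.

\begin{theorem}\label{T2}
Fix any $0<u<b$. Take a sequence of DAE parameters with $\ep\to0$ and $\gamma>0$, along which $C,F,\Delta,\hat\gamma,\hat\delta$ converge and $\gamma\tau\to P>0$. The limit $\hat\gamma=0$ is allowed. Suppose that the limiting Eqs.~\eqref{M1}--\eqref{M2} have a spectrally stable $P$-periodic wave of speed $v$. Then, for small $\ep$, the DAE has an orbitally asymptotically stable solution of period $\tau+2+\ep(v+o(1))/\gamma$, whose profile converges uniformly to that of the wave.
\end{theorem}

For slow carriers the dispersion drops out, and the pulses are provided by the next result.

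\begin{theorem}\label{T3}
Let $\hat\gamma=\hat\delta=0$ and take $u,b,\Delta,R,L_j,F$ as in Theorem~\ref{T1}. For large $C$ and $P\ge P_0(C)$, Eqs.~\eqref{M1}--\eqref{M2} have $M$ spectrally stable $P$-periodic waves, with the limiting speed and profiles stated in Theorem~\ref{T1}.
\end{theorem}

Theorem~\ref{T1} follows from these two. Indeed, if no $\ep_0$ existed, there would be a sequence with $\ep,\hat\gamma,\hat\delta\to0$ that contradicts Theorem~\ref{T2} for one of the waves of Theorem~\ref{T3}.

\section*{Conclusion}

We have proved that an injected quantum-well micro-cavity with delayed feedback supports arbitrarily many stable bright TLSs, however slowly its carriers recover. Their widths obey the explicit law \eqref{width}, and they are locked by the ringing of the bleached cavity. Fast recovery is therefore not a requirement for localized states in this device. It can be traded for a long cavity with a large cooperativity, driven near the Maxwell point \eqref{FM}.

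The result is asymptotic, and the thresholds for $\alpha$, $C$, $P$ and $\ep$ are not explicit. Theorem~\ref{T1} is not claimed at the operating point of Ref.~\onlinecite{Koch}, where $\alpha\approx-0.54$, and it does not conflict with the numerical continuation performed there. Theorem~\ref{T2} has no restriction on $\alpha$. Dark states and square-waves for slow carriers are not treated here.

\section*{Supplementary Material}
The proofs of Theorems~\ref{T2} and~\ref{T3} follow the references.

\section*{Data Availability}
The work is analytical and no data were generated.

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary material: Proofs}

Section~\ref{S1} proves Theorem~\ref{T2}, and the remaining sections prove Theorem~\ref{T3}. The letters $K$ and $c$ denote positive constants that are independent of the small parameter.

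\section{From the master equation to the DAE}\label{S1}

We use the profile equation with advanced argument~\cite{Yanchuk}, and a weak-limit argument in the spirit of Ref.~\onlinecite{BCC}.

\subsection{Field operator}
We seek solutions of period $P_\ep=\gamma(\tau+2)+\ep v$ in $\sigma$, and identify them with $P$-periodic functions by a dilation. The delay then acts as the forward shift $\mathcal S$ by $\rho=2\gamma+\ep v$. Define
\[
B_\lambda=\gamma(\partial_\sigma+\lambda)+i\delta-if\chi_t+fW(n),\qquad
\mathcal M_\lambda=1+B_\lambda-\eta e^{i\varphi-\lambda\gamma\tau}\mathcal S\,(1-B_\lambda).
\]
Equation~\eqref{E} says $2Y=(1+B_0)E$, so Eq.~\eqref{Y} becomes $\mathcal M_0E=\ep F$.

If $n\ge0$ and $\re\lambda\ge0$, then $\re\langle B_\lambda p,p\rangle\ge0$ in $L^2$. Hence both $\|p\|$ and $\|(1-B_\lambda)p\|$ are at most $\|(1+B_\lambda)p\|$. A Neumann series shows that $\mathcal M_\lambda$ is invertible, with
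\begin{equation}
\|p\|\le\ep^{-1}\|\mathcal M_\lambda p\|.\label{res}
\end{equation}
The terms of $\mathcal M_\lambda$ that contain $f$ are $O(\ep)$. The remaining part multiplies the mode $e^{i\omega\sigma}$ by
\begin{equation}
(1+ix)\big[1-\eta e^{-\lambda P_\ep}e^{\psi}\big],\qquad
\psi=i(\varphi-2\delta)+\ep v(i\omega+\lambda)+\tfrac{2i}3x^3+O(x^5),\label{sym}
\end{equation}
where $x=\gamma(\omega-i\lambda)+\delta$. For fixed $\omega$ and bounded $\lambda$ we have $\psi=O(\ep)$. If $\lambda P_\ep/\ep\to\Lambda$, it follows that, when tested against Fourier modes,
\begin{equation}
\ep^{-1}\mathcal M_\lambda\to\Lambda-v\partial_\sigma+1+i\Delta+CW(n)+\tfrac23(\hat\gamma\partial_\sigma+i\hat\delta)^3.\label{lim}
\end{equation}

\subsection{Existence}
Let $(E_0,n_0,v_0)$ be the given wave. We have $n_0>0$, since $n'>0$ wherever $n\le0$. Let $(n,v)$ range over a small closed ball around $(n_0,v_0)$ in $H^1\times\mathbb R$.

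By \eqref{res}, the solution $E_\ep[n,v]$ of $\mathcal M_0E=\ep F$ is bounded in $L^2$. Differentiation gives $\mathcal M_0E'=-(1+\eta e^{i\varphi}\mathcal S)fW'n'E$. Thus $\|E'\|\le K\|E\|_\infty$, and $E_\ep$ is bounded in $H^1$.

Suppose that $\ep\to0$, that $n$ converges weakly and that $v$ converges. By \eqref{lim}, every weak limit of $E_\ep$ solves the traveling-wave form of Eq.~\eqref{M1}. That linear problem has damping at least one. Its solution is therefore unique, and it depends smoothly on $(n,v)$ because $v\neq0$. Consequently the continuous maps
\[
\mathcal T_\ep(n,v)=\Big((1+\partial_\sigma)^{-1}\big[D_t-G(n)|E_\ep|^2\big],\ v+\langle n-n_0,n_0'\rangle\Big),
\]
which are bounded into $H^2\times\mathbb R$, converge uniformly on the ball to the corresponding map $\mathcal T_0$ of the master equation.

Since the zero eigenvalue is simple, $1-d\mathcal T_0$ is injective at $(n_0,v_0)$. This fixed point is isolated and has Leray--Schauder index $\pm1$. Hence $\mathcal T_\ep$ has fixed points that converge to it. They are smooth periodic solutions of the DAE, and one more differentiation bounds $E$ in $H^2$.

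\subsection{Floquet multipliers}
A perturbation $e^{\lambda\sigma}(p,q,\nu)$ of $(E,\bar E,n)$, with $(p,q,\nu)$ periodic and $|\im\lambda|\le\pi/P_\ep$, satisfies
\begin{align}
\mathcal M_\lambda p+(1+\eta e^{i\varphi-\lambda\gamma\tau}\mathcal S)fW'E\nu&=0,\label{F1}\\
\nu'+(\lambda+1+G'|E|^2)\nu+G(\bar Ep+Eq)&=0.\label{F2}
\end{align}
The equation for $q$ is \eqref{F1} with conjugated coefficients and the same $\lambda$.

Suppose that there are nonzero solutions with $\re\lambda\ge0$ along a sequence $\ep\to0$. By \eqref{res}, $\|p\|+\|q\|\le K\|\nu\|$, so we may take $\|\nu\|=1$. Equation~\eqref{F2} then bounds $\lambda$, and it bounds $\nu$ in $H^1$. Along a subsequence, $\nu$ converges uniformly to a nonzero limit, while $p$ and $q$ converge weakly.

If $|1-e^{-\lambda P_\ep}|/\ep\to\infty$, then \eqref{sym} forces $p,q\rightharpoonup0$. The limit of $\nu$ solves the homogeneous Eq.~\eqref{F2} and must vanish, which is a contradiction. So we may assume $\lambda P_\ep/\ep\to\Lambda$. By \eqref{lim}, $\Lambda$ is an eigenvalue of the wave, and hence $\Lambda=0$.

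It remains to exclude $\lambda\ne0$, a second eigenvector at $\lambda=0$, and a generalized eigenvector at $\lambda=0$. In each case, subtract a multiple $\zeta(E',\bar E',n')$ so that $\langle\nu,n'\rangle=0$. Put $\beta=-\zeta\lambda P_\ep/\ep$ in the first case, $\beta=0$ in the second, and $\beta=-P_\ep/\ep$ in the third. The remainder solves \eqref{F1} with right-hand side $\ep\beta(E'+o(1))$, and \eqref{F2} with right-hand side $O(\ep\beta)$. Also $(\nu,\beta)\ne0$.

Normalize by $\|\nu\|+|\beta|=1$ and pass to the limit as before. If $\beta\to0$, we obtain a zero mode of the wave that is independent of the translation mode. Otherwise we obtain a generalized zero mode. Both contradict spectral stability.

Thus $1$ is a simple multiplier and all other multipliers lie inside the unit circle. We now use a classical result~\cite{Hale,Lu}. Consider a smooth neutral equation $\frac{d}{dt}[X(t)+JX(t-\tau)]=h(X(t),X(t-\tau))$ in which the matrix $J$ has spectral radius less than one. Then the essential spectrum of the monodromy operator lies inside the unit circle, and a periodic orbit with such multipliers is orbitally asymptotically stable. Eliminating $Y$ brings the DAE to this form, with spectral radius $\eta$. This proves Theorem~\ref{T2}.\qed

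\section{Traveling-wave setting}

\subsection{Scalings}
From now on $\hat\gamma=\hat\delta=0$. Put
\[
\kappa=\frac{CD_t}{F^2},\qquad\vartheta=\frac{F^2}{G_1D_t^2C^2},\qquad m=\frac{\kappa^2}{\vartheta}=\frac{G_1D_t^4C^4}{F^6}.
\]
Under \eqref{FM}, $m=k_*R/[2(1+\Delta^2)]$ is fixed, and $C\to\infty$ means $\kappa\to0$. Write
\[
E=F\kappa A(\xi),\qquad n=D_t\vartheta N(\xi),\qquad \xi=(v\theta-\sigma)/\vartheta,\qquad v=k\vartheta/\kappa .
\]
Traveling waves then satisfy
\begin{equation}
kA'=1-[\kappa(1+i\Delta)+w(N)]A,\qquad N'=g(N)|A|^2-1+\vartheta N,\label{T}
\end{equation}
where $w=W(D_t\vartheta N)/(G_1D_t\vartheta)$ and $g=\re w$. We assume $|\alpha|\le1$ and $k\in[\frac12,4]$, so that $g_N>0$ and $|w_N|\le2$. As $\kappa\to0$, $w\to(1+i\alpha)N$ in $C^1_{\rm loc}$. By ``$\kappa=0$'' we mean the limit system \eqref{L}. The phrase ``small $\kappa$'' allows dependence on $u,b,\Delta,m$. A constant is called \emph{absolute} if it is independent of these four parameters once $\kappa$ is small.

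With $\mu=\kappa\lambda$, we add a free constant $\beta$ to the eigenvalue problem:
\begin{equation}
\begin{aligned}
kp'&=-[\mu+\kappa(1+i\Delta)+w]p-w_NA\nu+\beta A',\\
kq'&=-[\mu+\kappa(1-i\Delta)+\bar w]q-\bar w_N\bar A\nu+\beta\bar A',\\
\nu'&=(g_N|A|^2+\vartheta)\nu+g(\bar Ap+Aq).
\end{aligned}\label{B}
\end{equation}
We always take $\re\mu\ge0$. The multiples of $(p,q,\nu,\beta)=(A',\bar A',N',\mu)$ solve \eqref{B} and are called \emph{trivial}. A periodic wave is spectrally stable exactly when all periodic solutions of \eqref{B} are trivial.

For the front edge we use the fast variables $a=\kappa A$, $y=\vartheta N$ and $z=\xi/\kappa^2+{\rm const}$. With $\Omega(y)=\vartheta w$ and $\Gamma=\re\Omega$, which do not depend on $\kappa$, we have
\begin{equation}
ka_z=-m\Omega a+\kappa^3[1-(1+i\Delta)a],\qquad y_z=\Gamma|a|^2-\kappa^4(1-y)/m.\label{fast}
\end{equation}
The quantity $Q=y+k|a|^2/(2m)$ obeys $Q_z=O(\kappa^3)$. In these variables $p,q,\nu$ are rescaled like $a,\bar a,y$. With $\tilde\mu=\kappa^2\mu$, $I=|a|^2$ and $J=\bar ap+aq$, Eq.~\eqref{B} gives
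\begin{equation}
kp_z=-[\tilde\mu+\kappa^3(1+i\Delta)+m\Omega]p-m\Omega_ya\nu+\beta a_z,\qquad
\nu_z=(\Gamma_yI+\kappa^4/m)\nu+\Gamma J,\label{Bf}
\end{equation}
and the exact balance
\begin{equation}
(2m\nu+kJ)_z=-(\tilde\mu+2\kappa^3)J+\kappa^3(p+q)+2\kappa^4\nu+\beta I_z.\label{bal}
\end{equation}

\subsection{An identity for monotone edges}
\begin{lemma}\label{id}
Consider $p'=-(\mu+s_{11})p-s_{12}\nu$, $\nu'=s_{21}p+s_{22}\nu$ on $\mathbb R$, with real coefficients and $s_{12},s_{21}>0$. Let $(p_0,\nu_0)$ be a real solution for $\mu=0$ with $r=-\nu_0/p_0>0$. Put
\[
\Phi=\exp\!\int_0^\xi(s_{11}-s_{22}),\qquad H=\Phi\,(|\nu|^2/r-r|p|^2).
\]
If $\re\mu\ge0$ and $H\to0$ at both ends, then $(p,\nu)$ is a multiple of $(p_0,\nu_0)$, and it vanishes unless $\mu=0$.
\end{lemma}
\begin{proof}
From $r'=(s_{11}+s_{22})r-s_{21}-s_{12}r^2$ one obtains
\[
H'=\Phi\big[(s_{12}+s_{21}/r^2)\,|\nu+rp|^2+2r\re\mu\,|p|^2\big]\ge0 .
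\]
Hence $\nu=-rp$. Both $\nu$ and $\nu_0$ then solve $\nu'=(s_{22}-s_{21}/r)\nu$, so they are proportional. The equation for $p$ now gives $\mu p=0$.
\end{proof}

\section{Background, recovery and plateau}

\subsection{Background}
For small $\kappa>0$ the intermediate value theorem gives an equilibrium of \eqref{fast} with $a=O(\kappa^3)$ and $y=1-O(\kappa^2)$. It is independent of $k$ and represents the lower CW state. Let $\mathcal B=\{|a|\le a_1,\ |y-1|\le\frac12\}$, where $a_1$ is small and fixed. In $\mathcal B$, $|a|$ decays exponentially until it is $O(\kappa^3)$. For $\beta=0$ and $\Pi=|p|+|q|$, Eq.~\eqref{Bf} implies
\begin{equation}
\Pi_z\le-c\Pi+K|a||\nu|,\qquad|\nu|_z\ge\kappa^4|\nu|/m-K|a|\Pi.\label{bg}
\end{equation}
The difference of two orbits in $\mathcal B$ obeys the same inequalities, with $|a|$ the larger of the two moduli.

\begin{lemma}\label{back}
Along an orbit that stays in $\mathcal B$, every forward bounded solution of \eqref{bg} has $|\nu|\le\Pi$ and decays at a rate of at least $c/2$. The orbit converges to the equilibrium. At the equilibrium, \eqref{Bf} with $\beta=0$ is hyperbolic for every $\re\mu\ge0$ and has one unstable direction.
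\end{lemma}
\begin{proof}
The ratio $\varrho=\Pi/|\nu|$ satisfies $\varrho_z\le-c\varrho+K|a|(1+\varrho^2)$. So the cone $\varrho\le1$ is forward invariant, and in it $\varrho$ eventually becomes $O(\kappa^3)$. From then on $|\nu|_z\ge(\kappa^4/m-K\kappa^6)|\nu|$, and the solution is unbounded. Outside the cone, $\Pi_z\le-c\Pi/2$. This proves the first claim, and the second follows by applying it to the difference between the orbit and the equilibrium.

At the equilibrium the same alternative excludes imaginary eigenvalues and shows that growing solutions exist. The unstable subspace lies in the cone, where $\nu\ne0$, so it is one-dimensional.
\end{proof}

\subsection{Recovery region}
Let $U=(A,N)$ be the branch of the unstable manifold on which $y$ decreases. Fix a large absolute $N_0$, and let $\mathcal Z=\{N\ge N_0,\ y\le2,\ g|A|\le2\}$.

\begin{lemma}\label{rec}
The orbit $U$ stays in $\mathcal Z$ until it reaches $N=N_0$, which we take to occur at $\xi=0$. Every solution of \eqref{B} that is bounded for $\xi\le0$ satisfies
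\begin{equation}
|\nu|+g^2(|p|+|q|)\le K(|\nu(0)|+|\beta|)\qquad(\xi\le0),\label{left}
\end{equation}
with $K$ absolute. For $\kappa=0$ there is exactly one orbit that lies in $\mathcal Z$ for $\xi\le0$ and has $N(0)=N_0$, and \eqref{left} holds for it too. Both $U$ and $\partial_kU$ are continuous in $\alpha$ and $k$ and converge as $\kappa\to0$, locally uniformly in $\xi$.
\end{lemma}
\begin{proof}
In $\mathcal Z$ we have $|N'|\le2$ and $k|A|'\le1-g|A|$. As $g$ is large, the face $g|A|=2$ is crossed inwards. By the proof of Lemma~\ref{back}, the distance from the equilibrium grows until $y=\frac12$. After that, $N'\le-\frac14$.

Equation~\eqref{B} gives
\[
k(g^2|p|)'\le-\tfrac12g\cdot g^2|p|+4g|\nu|+|\beta|g^2|A'| ,
\]
and likewise for $q$. Applied to $U'$, for which $\mu=\beta=0$ and $|\nu|\le2$, this gives $g^2|A'|\le K$. In general it then gives $g^2(|p|+|q|)\le K(\sup|\nu|+|\beta|)$. Therefore $|\nu'-\vartheta\nu|\le Kg^{-2}(\sup|\nu|+|\beta|)$. Splitting the integral at $y=\frac12$, we find
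\[
\int_\xi^0e^{-\vartheta(s-\xi)}g^{-2}\,ds\le4\int_{N_0}^{1/(2\vartheta)}\frac{dN}{g^2}+O(\vartheta)\longrightarrow\frac4{N_0}\qquad(\kappa\to0).
\]
For large $N_0$, integrating the equation for $\nu$ backwards from $\xi=0$ proves \eqref{left}. The argument also applies to $\kappa=0$.

For $\kappa=0$, orbits in $\mathcal Z$ are graphs that solve
\[
\frac{dA}{dN}=\frac{(1+i\alpha)NA-1}{k(1-N|A|^2)} .
\]
The difference of two such graphs grows at a rate of at least $cN$ as $N$ increases. Since $|A|\le2/N$, there is at most one. Existence and convergence follow from this uniqueness by the Arzel\`a--Ascoli theorem. Finally, $\partial_kU$ solves \eqref{B} with $\mu=0$, $\beta=-1$ and $\nu(0)=0$. By \eqref{left} such a solution is unique and uniformly bounded, so it converges as well.
\end{proof}

\subsection{Plateau}
Define the window $\mathcal W=\{\frac12\le g|A|^2\le\frac32\}$. Redefine $\Pi=|p|+|q|+|\beta|$, and let $\mathcal C$ be the cone $|A|\Pi\le100|\nu|$.

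\begin{lemma}\label{plat}
There is an absolute $A_0$ with the following property. Let $\kappa$ be zero or small, and let an orbit lie in $\mathcal W$ at a fixed time $S_0$, with $A(S_0)$ in a bounded set and $\re A(S_0)\ge A_0$. As long as the orbit stays in $\mathcal W$:

(i) $|A|\ge A_0$ and $|A'|\le K$, and for $\kappa>0$ one has $\kappa A=a_*(\kappa\xi/k)+O(\kappa\ln\kappa)$;

(ii) the boundary of $\mathcal W$ is crossed outwards and transversally;

(iii) $\mathcal C$ is forward invariant under \eqref{B}, and $|\nu|'\ge0.8|A|^2|\nu|$ in $\mathcal C$.
\end{lemma}
\begin{proof}
In $\mathcal W$ we have $|wA|\le K/|A|$. Put $s=(\xi-S_0)/k$. For $s\le\kappa^{-1/3}$, and for all $s$ if $\kappa=0$, this gives $k\re A'\ge\frac12$. For later times we compare $A$ with the solution of the field equation with $w=0$, whose modulus is at least $c\min(s,1/\kappa)$. While $|A|$ exceeds half of this bound, variation of constants shows that the difference is $O(\ln\kappa)$. The bound therefore persists, and (i) follows.

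Statement (ii) follows from $g_N=1+o(1)$ and
\[
(g|A|^2)'=g_N|A|^2(g|A|^2-1+y)+O(1/|A|).
\]

For (iii), Eq.~\eqref{B} gives $k\Pi'\le4|A||\nu|+K\Pi$ and $|\nu|'\ge0.9|A|^2|\nu|-g|A|\Pi$. The ratio $\varrho=|A|\Pi/|\nu|$ thus satisfies
\begin{equation}
\varrho'/\varrho\le K+(8/\varrho-0.9)|A|^2+g\varrho.\label{cone}
\end{equation}
If $|A|$ is large and $2000g\le|A|^2$, the right-hand side is negative for $100\le\varrho\le200$. Under the same conditions $|\nu|'\ge0.8|A|^2|\nu|$ for $\varrho\le200$.
\end{proof}

\section{Rear edge}

\begin{lemma}\label{real}
For $\alpha=\kappa=0$ there is $k_0\in(\frac12,4)$ for which $U$ is real and $A'>0>N'$. As $\xi\to+\infty$, $A\to\infty$ and $NA^2\to1$. The ratio $r=-N'/A'$ and its inverse grow at most polynomially in $|\xi|$.
\end{lemma}
\begin{proof}
The orbit is real by uniqueness. As $\xi\to-\infty$ we have $N'\to-1$ and $NA\to1$. Integrating $kA''=-NA'-AN'$ gives $A'=A^2(1+o(1))$, that is, $1-NA=kA^2(1+o(1))$. So the orbit starts in the region $\{N>0,\ NA<1,\ NA^2<1\}$, where it is monotone and
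\[
\frac{dN}{dA}=-k\,\frac{1-NA^2}{1-NA}.
\]
It can leave this region only through $N=0$, or through $NA^2=1$ with $A>1$. Both exits are transversal. It cannot tend to the equilibrium $(1,1)$, whose eigenvalues are nonreal for $k\in[\frac12,4]$.

For $k=\frac12$ the orbit stays above the curve $N=1/A-1/4$, because $4kA(1-A/2)^2\le16/27<1$ on $(0,2]$. This curve meets $NA^2=1$ at $A=2$, so the orbit takes the second exit. For $k=4$ it stays below $N=1/A-A$, because $4(1-A+A^3)>2\ge1+A^2$ on $(0,1]$. It therefore takes the first exit. By connectedness there is a $k_0$ for which it takes neither, and then $A\to\infty$.

If $NA^2\le1-c$ at some sufficiently large $A$, this inequality persists and $N$ reaches zero. Hence $NA^2\to1$ and $kA'\to1$. Finally, $N''=A^2N'+2NAA'$ and $N'<0$ imply
\[
-N'(\xi)\ge\int_\xi^\infty2NAA'\exp\Big(-\int_\xi^sA^2\Big)ds\ge c\,\xi^{-3}
\]
for large $\xi$. The bounds on $r$ follow.
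\end{proof}

Fix $S_0$ such that this orbit is in the interior of $\mathcal W$ and has $A>A_0$ for all $\xi\ge S_0$.

\begin{lemma}\label{entry}
There are $\alpha_0>0$, a closed interval $\mathcal K\subset(\frac12,4)$ centered at $k_0$, and $S\ge S_0$ such that the following holds for $|\alpha|\le\alpha_0$, $k\in\mathcal K$, and $\kappa$ zero or small. The orbit $U$ is in the interior of $\mathcal W$ on $[S_0,S]$. Every nontrivial solution of \eqref{B} that is bounded for $\xi\le0$ lies in $\mathcal C$ at $\xi=S$ after a suitable trivial solution is added. If $\mu=0$ and $\nu(0)=0$, nothing needs to be added.
\end{lemma}
\begin{proof}
Suppose not. Then there are sequences $\alpha\to0$, $k\to k_0$, $\kappa\to0$ and $S\to\infty$, with $U$ inside $\mathcal W$ on $[S_0,S]$, and solutions that violate the claim. By Lemma~\ref{plat} these solutions stay outside $\mathcal C$ on all of $[S_0,S]$.

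If $|\mu|\to\infty$, we add a trivial solution so that $\beta=0$. By \eqref{left} we can normalize $\nu(0)=1$. The solutions are then locally bounded, and an integration by parts in the equations for $p$ and $q$ shows that $p,q\to0$ locally uniformly. The limit of $\nu$ solves $\nu'=A^2\nu$ and does not vanish. The solutions therefore enter $\mathcal C$, which is a contradiction.

If $\mu$ converges, we arrange $\nu(0)=0$ and, by \eqref{left}, $\beta=1$. The limit is bounded for $\xi\le0$. It has $p=q$, because $k(p-q)'=-(\mu+N)(p-q)$. Thus
\[
kp'=-(\mu+N)p-A\nu+A',\qquad\nu'=2NAp+A^2\nu,
\]
and $100|\nu|\le A\Pi$ for $\xi\ge S_0$. It follows that $\Pi'\le(A^2/25+K)\Pi$ there.

The weight of Lemma~\ref{id} is $\Phi=\exp\int_0^\xi(N/k-A^2)$. It decays faster than exponentially as $\xi\to-\infty$, and it dominates the growth of $\Pi^2$ as $\xi\to+\infty$. So all boundary terms below vanish.

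If $\mu\ne0$, we subtract $(A',N')/\mu$ from $(p,\nu)$ and apply Lemma~\ref{id}. This gives $\nu=N'/\mu$, contrary to $\nu(0)=0$. If $\mu=0$, then
\[
[\Phi(A'\nu-N'p)]'=-\Phi A'N'/k>0,
\]
although the bracket tends to zero at both ends. This is again a contradiction.
\end{proof}

We now select the speed. Let $\mathcal K(\xi)$ be the set of $k\in\mathcal K$ whose orbit stays in $\mathcal W$ on $[S,\xi]$. By Lemmas~\ref{entry} and~\ref{plat}, $\partial_kU$ lies in $\mathcal C$ for these $k$. Hence
\[
\partial_k(g|A|^2)=g_N|A|^2\nu+g(\bar Ap+Aq)
\]
has a single sign on $\mathcal K(\xi)$. Its modulus grows at least exponentially in $\xi$, uniformly in $\alpha$ and $\kappa$. Since exits are transversal, $\mathcal K(\xi)$ loses points only at its ends. It is therefore an interval, and its length tends to zero uniformly.

For $\alpha=\kappa=0$ this interval contains $k_0$. At some finite $\xi$ it thus lies in the interior of $\mathcal K$, and $g|A|^2$ maps it onto $[\frac12,\frac32]$. After decreasing $\alpha_0$, the same is true for $|\alpha|\le\alpha_0$ and $\kappa$ zero or small. By transversality it remains true for all larger $\xi$.

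We define $k_*(\alpha)$ as the common point of the intervals $\mathcal K(\xi)$ for $\kappa=0$. For $\kappa>0$, let $k(\xi)$ be the end of $\mathcal K(\xi)$ at which $g|A|^2=\frac32$. It is continuous in $\xi$. Since $\mathcal K(\xi)$ converges as $\kappa\to0$ for each fixed large $\xi$, we have
\begin{equation}
k(\xi)\to k_*(\alpha)\qquad\text{as }\kappa\to0\text{ and }\xi\to\infty.\label{kstar}
\end{equation}

\section{Assembling the pulse}

From here on $u,b,\Delta,R$ are fixed. Let $L$ range over a small interval around $L_j$ that contains no other root of $\ell=R$, and on which $|\ell/R-1|\le\frac14$. Put $\xi_e=k_*L/\kappa$ and $k=k(\xi_e)$. By Lemma~\ref{plat} and \eqref{kstar}, the orbit leaves $\mathcal W$ at $\xi_e$ with
\[
a=a_*(L)+o(1),\qquad y\asymp\kappa^4,\qquad Q=\ell(L)/R+o(1).
\]

We follow it with \eqref{fast}. Fix a small $y_1>0$. While $y\le y_1$, the near conservation of $Q$ keeps $|a|$ bounded below. The product $\Gamma|a|^2$ starts at $3\kappa^4/(2m)$ and increases, so $y_z\ge\Gamma|a|^2/3$. Thus $y$ grows exponentially until it reaches $y_1$, and we put $z=0$ there. Afterwards $y_z\ge-\kappa^4/m$, and $|a|$ decays exponentially to $O(\kappa^3)$. The whole passage takes a $z$-time $O(\ln(1/\kappa))$, during which $Q$ changes by $o(1)$. At a time $K\ln(1/\kappa)$ after the exit, the orbit therefore has
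\[
|a|\le K\kappa^3,\qquad y=\ell(L)/R+o(1).
\]

In this region $y_z=\kappa^4(y-1)/m+O(\kappa^6)$. For any small fixed $c_1>0$, both faces of the slab $|y-1|\le c_1$ are thus crossed outwards. Consider the values of $L$ whose orbits are, from that time on, first found above the slab, and those whose orbits are first found below it. These two sets are open and disjoint. Each contains one end of the $L$-interval, because $\ell-R$ changes sign at $L_j$.

Some orbit therefore stays in the slab forever. By Lemma~\ref{back} it is homoclinic to the background. Since $c_1$ is arbitrary, its value of $L$ tends to $L_j$ as $\kappa\to0$. Its speed is $v=k\kappa/m$, and its profile is given by Lemma~\ref{plat}(i), as stated in Theorem~\ref{T1}.

On bounded $z$-intervals the pulse converges, along subsequences, to an orbit of
\begin{equation}
k_*a_z=-m\Omega a,\qquad y_z=\Gamma|a|^2\label{shock}
\end{equation}
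that connects $(a_*(L_j),0)$ to $(0,1)$. The limit at $-\infty$ has the stated phase because $\int|\Omega|\,dz$, taken from the exit to a point $z<0$, is $O(e^{cz})$.

\section{Stability of the pulse}

\begin{lemma}\label{stab}
For small $\kappa$, all bounded solutions of \eqref{B} along the homoclinic orbit are trivial.
\end{lemma}
\begin{proof}
Suppose that nontrivial bounded solutions exist along a sequence $\kappa\to0$. By Lemma~\ref{entry} we may assume that they lie in $\mathcal C$ at $\xi=S$, and hence up to $\xi_e$.

\emph{Localization at the front edge.} On $[\xi_e/4,\xi_e]$ we have $|A|\ge c/\kappa$. By Lemma~\ref{plat}(iii), $|\beta|\le|\nu|e^{-c/\kappa^3}$ at $\xi_e/2$. From that point on we replace $|\beta|$ by $\kappa^{-3}|\beta|$ in $\Pi$, so that initially $\varrho\le200$. Since $|A'|\le K\kappa^{-3}$ everywhere, \eqref{cone} remains valid beyond the window. For small $y_1$, the conditions $g_N\ge0.9$ and $2000g\le|A|^2$ hold up to $z=0$.

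Pass to the fast variables and normalize $\nu(0)=1$. Let $-z_*\asymp-\kappa^{-3}$ correspond to $\xi_e/2$. Then $\beta$ is exponentially small, and
\begin{equation}
|p|+|q|+|\nu|\le K\exp\Big(-0.8\int_z^0I\Big)\qquad(-z_*\le z\le0).\label{tail}
\end{equation}
On bounded intervals of $z\ge0$ the solutions are bounded by Gronwall's inequality, because $\re\tilde\mu\ge0$.

Beyond a fixed $z_1$ the orbit is in $\mathcal B$, and Lemma~\ref{back} gives $|a_z|\le Ke^{-c'z}$. For a large constant $K'$, the quantity $\Pi=|p|+|q|+K'|\beta|e^{-c'z}$ satisfies \eqref{bg} with a smaller $c$. After decreasing $a_1$, Lemma~\ref{back} applies to it. Altogether,
\begin{equation}
|p|+|q|+|\nu|\le Ke^{-c|z|}\qquad(z\ge-z_*).\label{loc}
\end{equation}

\emph{Large eigenvalues.} If $|\tilde\mu|\to\infty$, then \eqref{Bf} shows that $p,q\to0$ weakly. The limit of $\nu$ solves $\nu_z=\Gamma_yI\nu$ with $\nu(0)=1$, so it does not decay as $z\to+\infty$. This contradicts \eqref{loc}.

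\emph{Eigenvalues on the scale of the shock.} We may now assume $\tilde\mu\to\mu_0$. Along \eqref{shock}, the limit satisfies
\[
k_*J_z=-(\mu_0+2m\Gamma)J-2m\Gamma_yI\nu,\qquad\nu_z=\Gamma J+\Gamma_yI\nu .
\]
For $\mu_0=0$ this system has the solution $(I_z,y_z)$, with $r=k_*/(2m)$. The weight of Lemma~\ref{id} is $\Phi=\exp\int_0^z(2m\Gamma/k_*-\Gamma_yI)$.

As $z\to-\infty$, $\Phi\le K\exp\int_z^0I$, because $\Gamma_y(0)=1$ and $y$ decays exponentially. So $H\to0$ by \eqref{tail}. As $z\to+\infty$, $\Phi\le K/I$ and $J=O(|a|e^{-cz})$. Integrating the equation for $\nu$ from $+\infty$ gives the same bound for $\nu$, and again $H\to0$.

Lemma~\ref{id} yields $\mu_0=0$ and $(J,\nu)=\zeta(I_z,y_z)$ with $\zeta\ne0$. The difference $p-\zeta a_z$ solves the linear equation for $a$ in \eqref{shock}. It is thus a multiple of $a$, and it vanishes because it tends to zero at $-\infty$. Hence $p=\zeta a_z$, and likewise $q=\zeta\bar a_z$.

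\emph{The width eigenvalue.} Integrate \eqref{bal} over $(-z_*,\infty)$ and divide by $\kappa^3$. Since $\tilde\mu/\kappa^3=\lambda$, the bound \eqref{loc} gives
\[
(\lambda+2)\int J\,dz=\int(p+q)\,dz+o(1).
\]
By dominated convergence, the two integrals tend to $-\zeta|a_*(L_j)|^2$ and $-2\zeta\re a_*(L_j)$. Using $a_*'=1-(1+i\Delta)a_*$, we obtain
\[
\lambda\to\frac{2\re a_*(L_j)}{|a_*(L_j)|^2}-2=\frac{\ell'(L_j)}{\ell(L_j)}<0 .
\]
This contradicts $\re\lambda\ge0$.
\end{proof}

\section{Finite round-trips}

Fix a small $\kappa$. We use the following result~\cite{Lin,SS}. Let a smooth one-parameter family of ODEs have a homoclinic orbit to a hyperbolic equilibrium. Assume that its variational equation has only one bounded solution, up to multiples, and that its Melnikov integral with respect to the parameter is nonzero. Then periodic orbits of all sufficiently large periods exist at nearby parameter values. As the period grows, the parameter converges, and the orbits converge uniformly over one period to the homoclinic orbit.

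With $k$ as the parameter, these two assumptions are the cases $\beta=0$ and $\beta\ne0$ of Lemma~\ref{stab} at $\mu=0$. We thus obtain waves of every large period $P$ in $\sigma$. Suppose that, along a sequence $P\to\infty$, Eq.~\eqref{B} has nontrivial periodic solutions.

If $|\mu|\to\infty$, arrange $\beta=0$. The equation for $\nu$ has a coefficient of at least $\vartheta$, so $\sup(|\nu|+|\nu'|)\le K\sup(|p|+|q|)$. The equations for $p$ and $q$ have damping at least $\kappa$, and an integration by parts gives $\sup(|p|+|q|)\le K|\mu|^{-1}\sup(|\nu|+|\nu'|)$. The solution must then vanish.

If $\mu$ converges, arrange $\nu=0$ at $\xi=0$ and normalize by $\sup(|p|+|q|+|\nu|)+|\beta|=1$. The local limit is a bounded solution along the homoclinic orbit. By Lemma~\ref{stab} it is trivial, and since $\nu$ vanishes at $\xi=0$ it is zero. In particular $\beta\to0$, and the supremum is attained ever farther from the pulse. Recentering at those points gives a nonzero bounded solution with $\beta=0$ at the equilibrium. This contradicts the hyperbolicity in Lemma~\ref{back}.

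The waves are therefore spectrally stable for all large $P$. Applying the construction to each of $L_1,\dots,L_M$ gives $M$ waves of different widths at the same parameter values. This proves Theorem~\ref{T3}.\qed

\end{document}
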